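\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dia}{(\diamond)}

\title{Spectral synthesis on varieties\texorpdfstring{\\}{ }over discrete abelian groups and commutative monoids}
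\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
We characterize the commutative rings in which every ideal is an
intersection of ideals of finite colength, without a Noetherian
assumption. This determines which varieties on a discrete abelian group,
or on any commutative monoid, have spectral synthesis. It settles a
problem recorded by Sz\'ekelyhidi and Wilkens, and extends a theorem of
Carvalho, Lomp and Smith from local rings with radical cube zero to all
commutative rings. We also give an explicit rank criterion for spectral
synthesis on $M\times\ZZ$, where $M$ is any commutative monoid.
\end{abstract}

\section{Introduction}

A \emph{variety} on a discrete commutative monoid $M$ is a translation
invariant linear subspace of $\CC^M$ that is closed under pointwise
convergence. It is \emph{synthesizable} if its finite-dimensional
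subvarieties span a dense subspace. On a group, this says that the
exponential polynomials in the variety are dense in it. \emph{Spectral
synthesis} holds on a variety $V$ if every subvariety of $V$ is
synthesizable, and it holds on $M$ if it holds on $\CC^M$. \emph{Spectral
analysis} holds on $V$ if every nonzero subvariety contains an
exponential, that is, a monoid homomorphism $M\to(\CC,\cdot)$.

In \cite{Lefranc}, Lefranc proved spectral synthesis on $\ZZ^d$. In
\cite{Sz04}, Sz\'ekelyhidi showed that it fails on abelian groups of
infinite torsion-free rank, and in \cite{LS}, Laczkovich and
Sz\'ekelyhidi proved that it holds on all other discrete abelian groups.
A group of infinite rank still carries many varieties with spectral
synthesis. In \cite{SW}, Sz\'ekelyhidi and Wilkens studied them through
residually finite-dimensional algebras, and recorded that a
characterization was missing. In \cite{Sz23}, Sz\'ekelyhidi gave a
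criterion for synthesizability in terms of derivations. To obtain
spectral synthesis on $V$ from it, one has to test each subvariety.

The same problem appears in ring theory. A ring has \emph{property
$\dia$} if the injective hulls of its simple modules are locally
Artinian. For a commutative ring, this means that every ideal is an
intersection of ideals of finite colength. In \cite{Matlis}, Matlis
showed that over a commutative Noetherian ring these hulls are Artinian.
In \cite{Vamos}, V\'amos showed that they are all Artinian exactly when
the ring is locally Noetherian. Property $\dia$ is weaker. In
\cite{CLS}, Carvalho, Lomp and Smith characterized it for commutative
local rings whose maximal ideal has cube zero, see
\cite[Proposition~17]{CLS}.

In this paper, we characterize it for all commutative rings.

\begin{theorem}\label{thm:main}
A commutative ring $R$ has property $\dia$ if and only if every
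localization $(A,\fm)$ of $R$ at a maximal ideal satisfies the following
two conditions.
\begin{enumerate}[itemsep=0.15em,topsep=0.3em]
\item[\rm(F)] For each prime ideal $\fp$ of $A$, there are $k\ge0$ and
a finitely generated ideal $\fp_0$ with
$\fm^k\fp\subseteq\fp_0\subseteq\fp$.
\item[\rm(S)] For each $n\ge1$, there is an ideal $J$ of finite colength
in $A$ with $J^2\subseteq\fm^n$.
\end{enumerate}
\end{theorem}

For a variety $V$ on $M$, let $R_V$ be the algebra of operators on $V$
generated by the translations.

\begin{corollary}\label{cor:variety}
Let $V$ be a variety on a discrete abelian group or commutative monoid.
Spectral synthesis holds on $V$ if and only if spectral analysis holds on
$V$ and every localization of $R_V$ at a maximal ideal satisfies
{\rm(F)} and {\rm(S)}.
\end{corollary}

For monoids this leads to explicit criteria. A \emph{face} of $M$ is a
submonoid $F$ such that $a+b\in F$ implies $a,b\in F$. The quotient $M/F$
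identifies $a$ and $b$ when $a+f=b+f'$ for some $f,f'\in F$. Call
$u\in M/F$ \emph{degenerate} if $u+v=u$ for some $v\ne0$. Call $F$
\emph{tame} if its group completion $F^{\gp}$ has finite torsion-free
rank and some finitely generated submonoid of $M/F$ contains all
nondegenerate elements.

\begin{theorem}\label{thm:stable}
For a commutative monoid $M$, the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0.15em,topsep=0.3em]
\item Spectral synthesis holds on $M\times\ZZ$.
\item The monoid algebra $\CC[M]$ is locally Noetherian.
\item Every face of $M$ is tame.
\end{enumerate}
These conditions imply spectral synthesis on $M$.
\end{theorem}

For a group, (iii) is the rank condition of \cite{LS}. Unlike in the
group case, the factor $\ZZ$ cannot be dropped.

\begin{theorem}\label{thm:rational}
Let $M$ be a submonoid of $(\QQ_{\ge0},+)$. Spectral synthesis holds on
$M$ if and only if
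\begin{equation}\label{eq:deep}
 \text{for each $c\in M$ there is a finite $Z\subseteq M$ with }
 a+b-c\in M\text{ for all }a,b\in M\setminus Z.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:examples}
There are submonoids $M$ of $\QQ$ and of $\ZZ^2$ such that spectral
synthesis holds on $M$ but fails on $M\times\ZZ$. There is a variety $V$
with spectral synthesis on a discrete abelian group such that $R_V$ is a
non-Noetherian local domain.
\end{corollary}

Corollary~\ref{cor:variety} decides spectral synthesis on every
commutative monoid in terms of its algebra. We translate it into a
condition on the monoid itself only in the cases of
Theorems~\ref{thm:stable} and~\ref{thm:rational}.

\section{Preliminaries}

All rings are commutative with identity, and local rings need not be
Noetherian. An ideal $J$ of $R$ is \emph{cofinite} if $R/J$ has finite
length. Finite intersections of cofinite ideals are cofinite. A cyclic
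Artinian module over a commutative ring has finite length. Thus $\dia$
says that $\Ann(e)$ is cofinite for every element $e$ of the injective
hull of a simple module.

Let $\fm$ be a maximal ideal of $R$, let $E$ be the injective hull of
$R/\fm$, and let $\varepsilon\in E$ be the image of $1$. Every nonzero
submodule of $E$ contains $\varepsilon$.

\begin{lemma}[Injective hulls]\label{lem:hull}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0.15em,topsep=0.3em]
\item If $I$ is an ideal and $(I:a)\subseteq\fm$, there is $e\in E$ with
$Ie=0$ and $ae=\varepsilon$.
\item If $J$ is cofinite, then $\{e\in E:Je=0\}$ has finite length.
\item If $\Ann(e)$ is an intersection of cofinite ideals, it is cofinite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the module $(I+Ra)/I\cong R/(I:a)$ maps to $E$ by
$a\mapsto\varepsilon$. Extend this map to $R/I$ and let $e$ be the image
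of $1$. For (ii), the module in question is $\Hom(R/J,E)$. The functor
$\Hom(-,E)$ is exact and takes a simple module to a module of length at
most one. For (iii), we may assume $e\ne0$. The module $R/\Ann(e)\cong Re$
has a least nonzero submodule, so $\Ann(e)$ is not an intersection of
strictly larger ideals.
\end{proof}

\begin{lemma}[Quotients and localizations]\label{lem:local}
A ring $R$ has $\dia$ if and only if every ideal is an intersection of
cofinite ideals. In particular, $\dia$ passes to quotients. Moreover, $R$
has $\dia$ if and only if $R_\fm$ has $\dia$ for every maximal ideal
$\fm$.
\end{lemma}

\begin{proof}
Assume $\dia$ and let $a\notin I$. Choose a maximal ideal containing
$(I:a)$ and take $e$ as in Lemma~\ref{lem:hull}(i). Then $\Ann(e)$ is a
cofinite ideal that contains $I$ and not $a$. The converse is
Lemma~\ref{lem:hull}(iii).

Each $s\notin\fm$ acts injectively on $E$, since $s\varepsilon\ne0$. Its
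image is then injective, hence a direct summand, hence all of $E$. So $E$
is an $R_\fm$-module, and it is also the injective hull of the residue
field over $R_\fm$. If $Re$ has finite length, each such $s$ acts
bijectively on it, so $R_\fm e=Re$ has finite length over $R_\fm$. If
$R_\fm e$ has finite length over $R_\fm$, its composition factors are
copies of $R/\fm$. It then has finite length over $R$, and so does $Re$.
\end{proof}

We write monoids additively. The algebra $\CC[M]$ has basis $X^a$,
$a\in M$, with $X^aX^b=X^{a+b}$. Its algebraic dual is $\CC^M$, and the
transpose of multiplication by $X^a$ is translation by $a$. Taking
annihilators is therefore an inclusion-reversing bijection between
varieties and ideals of $\CC[M]$. It takes closed sums to intersections
and dimension to codimension, and $R_V=\CC[M]/V^\perp$. The exponentials
in $V$ correspond to the maximal ideals of $R_V$ with residue field $\CC$.

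\begin{lemma}[Duality]\label{lem:duality}
Spectral analysis holds on $V$ if and only if every maximal ideal of $R_V$
has residue field $\CC$. Spectral synthesis holds on $V$ if and only if
spectral analysis holds on $V$ and $R_V$ has $\dia$.
\end{lemma}

\begin{proof}
Spectral analysis says that every proper ideal of $R_V$ lies in an ideal
of codimension one, which gives the first assertion. Spectral synthesis
says that every ideal is an intersection of ideals of finite codimension.
This forces each maximal ideal to have finite codimension, and so to have
residue field $\CC$. When all these residue fields are $\CC$, length equals
dimension. Now apply Lemma~\ref{lem:local}.
\end{proof}

\section{Uniform annihilation and finite generation}\label{sec:finite}

In this section and the next, $(A,\fm)$ is a local ring,
$\kappa=A/\fm$, and $E$ is the injective hull of $\kappa$.

\begin{definition}
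An ideal $N$ of $A$ is \emph{nearly finitely generated} if there are
$k\ge0$ and a finitely generated ideal $N_0$ with
$\fm^kN\subseteq N_0\subseteq N$.
\end{definition}

This is a variant of the $S$-finite ideals of Anderson and Dumitrescu
\cite{AD} and the totally $\sigma$-finitely generated ideals of Jara
\cite{Jara}. The same condition describes the coatomic modules over a
Noetherian local ring, by a theorem of Z\"oschinger \cite{Zoschinger}.
The next lemma derives it from a hypothesis on single elements of $E$.

\begin{lemma}[Uniform annihilation]\label{lem:uniform}
If every element of $E$ is killed by some power of $\fm$, then every ideal
of $A$ is nearly finitely generated.
\end{lemma}

\begin{proof}
Suppose that $N$ is not nearly finitely generated. We choose $a_n\in N$
and $e_n\in E$ by induction on $n\ge1$. Take $k\ge n$ with $\fm^ke_j=0$
for all $j<n$, and put $I=(a_1,\ldots,a_{n-1})$. By assumption there is
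$a_n\in\fm^kN\setminus I$. Lemma~\ref{lem:hull}(i) gives $e_n$ with
$Ie_n=0$ and $a_ne_n=\varepsilon$. Thus
\begin{equation}\label{eq:biorthogonal}
 a_n\in\fm^n,\qquad a_ne_n=\varepsilon,\qquad a_ie_j=0\quad(i\ne j).
\end{equation}

Applying a finite relation $\sum_ic_ia_i=0$ to $e_j$ gives
$c_j\varepsilon=0$. Hence
\[
 \sum_ic_ia_i\longmapsto\sum_ic_i\varepsilon
\]
is a well-defined homomorphism from the ideal $(a_1,a_2,\ldots)$ to $E$.
Extend it to $A$, and let $e$ be the image of $1$. Then
$a_ne=\varepsilon$ for every $n$. By~\eqref{eq:biorthogonal}, no power of
$\fm$ kills $e$, a contradiction.
\end{proof}

\begin{lemma}[Bounded torsion]\label{lem:torsion}
If every ideal of $A$ is nearly finitely generated, then every element of
$E$ is killed by some power of $\fm$.
\end{lemma}

\begin{proof}
Let $e\ne0$ and $t\in\fm$. Consider the ideal
\[
 T=\{a\in A:t^jae=0\text{ for some }j\}.
\]
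Choose a finitely generated $T_0$ with $\fm^kT\subseteq T_0\subseteq T$.
A single power $t^j$ kills $T_0e$, so $t^nTe=0$ for $n=j+k$. If
$t^ne\ne0$, then $\varepsilon=at^ne$ for some $a$. As $t\varepsilon=0$,
we get $a\in T$ and hence $\varepsilon=0$, which is false.

So every element of $\fm$ is nilpotent modulo $\Ann(e)$. Some power of
$\fm$ lies in a finitely generated ideal contained in $\fm$, and that
ideal is nilpotent modulo $\Ann(e)$.
\end{proof}

It is enough to test prime ideals. The proof is Cohen's argument
\cite{Cohen}, in the form used in \cite{AD}.

\begin{lemma}[Reduction to primes]\label{lem:primes}
If $A$ satisfies {\rm(F)}, then every ideal of $A$ is nearly finitely
generated.
\end{lemma}

\begin{proof}
Suppose not. If the union of a chain of ideals is nearly finitely
generated, its witness $N_0$ lies in one member of the chain and is a
witness for that member. By Zorn's lemma, there is an ideal $N$ maximal
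among those that are not nearly finitely generated. It is proper and,
by (F), not prime. Choose $a,b\notin N$ with $ab\in N$.

Both $N+Aa$ and $(N:a)$ are strictly larger than $N$. Hence there are
$k,l\ge0$ and finitely many $n_i\in N$, $r_i\in A$ and $c_j\in(N:a)$ with
\[
 \fm^k(N+Aa)\subseteq\sum_iA(n_i+r_ia),\qquad
 \fm^l(N:a)\subseteq\sum_jAc_j.
\]
An element $u\in\fm^kN$ has the form $\sum_is_in_i+ra$. Since $u\in N$,
we have $r\in(N:a)$. It follows that
\[
 \fm^{k+l}N\subseteq\sum_iAn_i+\sum_jAac_j\subseteq N,
\]
contrary to the choice of $N$.
\end{proof}

\section{Uniform rank and square-zero ideals}\label{sec:square}

The obstructions in \cite{Sz04} and \cite{CLS} are bilinear forms of
infinite rank. We first describe what happens when a linear space of
forms contains no such form. The field is arbitrary and may be finite.

\begin{lemma}[Spaces of finite-rank forms]\label{lem:forms}
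Let $\beta:U\times W\to Z$ be a bilinear map of vector spaces over a
field. Suppose that the form $\lambda\beta$ has finite rank for every
$\lambda$ in the algebraic dual $Z^*$. Then there are
$\lambda_1,\ldots,\lambda_r\in Z^*$ such that
\begin{equation}\label{eq:radicals}
 \bigl[\lambda_i\beta(u,W)=0\text{ and }\lambda_i\beta(U,w)=0
 \text{ for all }i\bigr]
 \quad\Longrightarrow\quad\beta(u,w)=0.
\end{equation}
\end{lemma}

\begin{proof}
We first show that the ranks are bounded. Suppose that they are not. For
a finite-dimensional $Z_0\subseteq Z$, write $Z^*=Z_0^\perp\oplus L$ with
$L$ finite-dimensional. Rank is subadditive, so it is bounded on $L$ and
unbounded on $Z_0^\perp$. Hence any functional can be changed to one of
arbitrarily large rank without changing its values on $Z_0$.

We can thus choose functionals $\mu_n$ and finite-dimensional subspaces
$Z_1\subseteq Z_2\subseteq\cdots$ as follows. The form $\mu_n\beta$ has a
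nonsingular $n\times n$ submatrix, the corresponding $n^2$ values of
$\beta$ lie in $Z_n$, and $\mu_{n+1}$ agrees with $\mu_n$ on $Z_n$. A
functional that agrees with $\mu_n$ on $Z_n$ for every $n$ gives a form of
infinite rank, a contradiction. So all ranks are less than some integer
$n$.

Now suppose that no finite family satisfies~\eqref{eq:radicals}. For
$l=1,\ldots,n$, choose $u_l$ and $w_l$ that violate~\eqref{eq:radicals}
for $\lambda_1,\ldots,\lambda_{l-1}$. Then choose $\lambda_l$ with
$\lambda_l\beta(u_l,w_l)=1$. The $n\times n$ matrix
\[
 H_l=\bigl(\lambda_l\beta(u_i,w_j)\bigr)_{i,j}
\]
has entry $1$ at $(l,l)$, and entry $0$ at $(i,j)$ whenever $i>l$ or
$j>l$.

Let $D_l$ be the principal minor of $c_1H_1+\cdots+c_nH_n$ on the indices
$l,\ldots,n$, and put $D_{n+1}=1$. This minor does not involve
$c_1,\ldots,c_{l-1}$, and
\[
 D_l=c_lD_{l+1}+(\text{a function of }c_{l+1},\ldots,c_n).
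\]
We can therefore choose $c_n,\ldots,c_1\in\{0,1\}$, in this order, so that
every $D_l$ is nonzero. The form $(\sum_lc_l\lambda_l)\beta$ then has rank
at least $n$, a contradiction.
\end{proof}

\begin{proposition}[Nilpotent maximal ideal]\label{prop:nilpotent}
Suppose that $\fm$ is nilpotent. Then $A$ has $\dia$ if and only if it has
a cofinite ideal $J$ with $J^2=0$.
\end{proposition}

\begin{proof}
Given such a $J$ and $e\in E$, the module $Ae/Je$ is a quotient of $A/J$.
The module $Je$ is killed by $J$, so it has finite length by
Lemma~\ref{lem:hull}(ii). Hence $Ae$ has finite length.

Conversely, assume $\dia$. Let $s\ge0$ be least such that $\fm^sJ^2=0$ for
some cofinite ideal $J$, and fix such a $J$. We must show that $s=0$.
Suppose $s\ge1$. Multiplication induces a bilinear map
$\beta:U\times W\to Z$ of $\kappa$-vector spaces, where
\[
 U=\fm^{s-1}J/\fm^sJ,\qquad W=J/\fm J,\qquad Z=\fm^{s-1}J^2.
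\]
For $\lambda\in Z^*$, extend the homomorphism
$z\mapsto\lambda(z)\varepsilon$ from $Z$ to $A$. This gives
$e_\lambda\in E$ with
\begin{equation}\label{eq:represent}
 uw\,e_\lambda=\lambda\beta(\overline u,\overline w)\,\varepsilon
 \qquad(u\in\fm^{s-1}J,\ w\in J).
\end{equation}
The ideal $C_\lambda=\Ann(e_\lambda)$ is cofinite, so the image of
$J\cap C_\lambda$ has finite codimension in $W$. By~\eqref{eq:represent},
this image is annihilated by the form $\lambda\beta$. Thus every
$\lambda\beta$ has finite rank.

Take $\lambda_1,\ldots,\lambda_r$ from Lemma~\ref{lem:forms} and put
\[
 J'=J\cap C_{\lambda_1}\cap\cdots\cap C_{\lambda_r}.
\]
This ideal is cofinite. If $u\in\fm^{s-1}J'$ and $w\in J'$, then both $u$
and $w$ kill every $e_{\lambda_i}$. By~\eqref{eq:represent}
and~\eqref{eq:radicals}, we get $uw=0$. So $\fm^{s-1}(J')^2=0$, contrary
to the minimality of $s$.
\end{proof}

\section{The characterization}\label{sec:main}

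\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}, it is enough to consider a local ring $(A,\fm)$.

\paragraph{Necessity.}
Assume $\dia$. Each cyclic submodule of $E$ has finite length, so it is
killed by a power of $\fm$. Lemma~\ref{lem:uniform} gives (F). Each
quotient $A/\fm^n$ has $\dia$, so it has a cofinite square-zero ideal by
Proposition~\ref{prop:nilpotent}. The preimage of that ideal in $A$ is as
required in (S).

\paragraph{Sufficiency.}
Assume (F) and (S), and let $e\in E$. By Lemmas~\ref{lem:primes}
and~\ref{lem:torsion}, we have $\fm^ne=0$ for some $n\ge1$. By (S) and
Proposition~\ref{prop:nilpotent}, the ring $A/\fm^n$ has $\dia$. Since
$\Ann(e)$ contains $\fm^n$, it is an intersection of cofinite ideals. It
is therefore cofinite, by Lemma~\ref{lem:hull}(iii).
\end{proof}

Corollary~\ref{cor:variety} now follows from Lemma~\ref{lem:duality}. A
Noetherian local ring satisfies (F) with $k=0$ and (S) with $J=\fm^n$. We
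record two partial converses.

\begin{corollary}[Noetherian localizations]\label{cor:noetherian}
Let $(A,\fm)$ be a local ring with $\dia$.
\begin{enumerate}[label=(\roman*),itemsep=0.15em,topsep=0.3em]
\item For every prime $\fp\ne\fm$, the ring $A_\fp$ is Noetherian.
\item If $\fm/\fm^2$ is finite-dimensional, then $A$ is Noetherian.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), if $\fm^kN\subseteq N_0\subseteq N$, then $NA_\fp=N_0A_\fp$.
Apply Lemma~\ref{lem:uniform}.

For (ii), the graded ring $\bigoplus_n\fm^n/\fm^{n+1}$ is Noetherian. If
two ideals $N\subseteq N'$ have the same ideal of initial forms in it,
then $N'\subseteq N+\fm^n$ for every $n$. Every cofinite ideal contains a
power of $\fm$, and $N$ is an intersection of cofinite ideals. Hence
$N'=N$, and ascending chains stabilize.
\end{proof}

\begin{corollary}[Adjoining a variable]\label{cor:variable}
The ring $R[x,x^{-1}]$ has $\dia$ if and only if $R$ is locally
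Noetherian.
\end{corollary}

\begin{proof}
Put $R'=R[x,x^{-1}]$. If $R$ is locally Noetherian, so is $R'$, and
Theorem~\ref{thm:main} applies. Conversely, let $\fm$ be a maximal ideal
of $R$. The prime $\fp=\fm R'$ lies strictly inside the maximal ideal
$(\fm,x-1)$. So $R'_\fp$ is Noetherian by
Corollary~\ref{cor:noetherian}(i). It is faithfully flat over $R_\fm$,
which is therefore Noetherian as well.
\end{proof}

\begin{remark}[Both conditions are needed]\label{rem:needed}
A non-field valuation ring with $\fm=\fm^2$ satisfies (S) with $J=\fm$,
but its maximal ideal violates (F). In the other direction, fix $n\ge3$
and let $A$ be the $\CC$-algebra generated by $t,y_1,y_2,\ldots$ with
\[
 y_i^2=t^n,\qquad y_iy_j=0\ \ (i\ne j),\qquad ty_i=0.
\]
Here $\fm^{n+1}=0$, so (F) holds. The $y_i$ generate a cofinite
square-zero ideal of $A/\fm^n$. The ring $A$ has no such ideal, since
multiplication is a form of infinite rank on the span of the $y_i$. So
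(S) cannot be tested at any fixed $n$. In particular, $\dia$ is not
detected by the quotients with radical cube zero.
\end{remark}

\section{Faces and rank}\label{sec:faces}

We use the theorem of Laczkovich and Sz\'ekelyhidi \cite{LS} that spectral
synthesis holds on every discrete abelian group of finite torsion-free
rank. We also use a standard fact. If $\fn\subseteq\CC[G]$ is the kernel
of an exponential on an abelian group $G$, then
\begin{equation}\label{eq:cotangent}
 \fn/\fn^2\cong G\otimes_\ZZ\CC.
\end{equation}

The \emph{face of} a maximal ideal $\fm\subseteq\CC[M]$ is
$\{a\in M:X^a\notin\fm\}$. Every face $F$ arises in this way, because its
indicator function is an exponential. An element of $M$ maps to $0$ in
$M/F$ exactly when it lies in $F$, and $M/F$ has no nonzero units.

\begin{lemma}[Tame faces]\label{lem:tame}
If the face $F$ of a maximal ideal $\fm\subseteq\CC[M]$ is tame, then
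$\CC[M]_\fm$ is Noetherian with residue field $\CC$.
\end{lemma}

\begin{proof}
Put $G=F^{\gp}$, $A=\CC[M]_\fm$ and $K=\CC[M]/\fm$. The field $K$ is
spanned over $\CC$ by the image of $G$ in $K^\times$. This image has
finite rank and countable torsion subgroup, so it is countable. A field
extension of $\CC$ of countable dimension is trivial. Thus $K=\CC$.

The elements $X^f$ with $f\in F$ are units of $A$. We obtain a local
homomorphism $B=\CC[G]_\fn\to A$, where $\fn$ is the kernel of an
exponential on $G$. By \cite{LS} and Lemmas~\ref{lem:duality}
and~\ref{lem:local}, the ring $B$ has $\dia$. It is Noetherian
by~\eqref{eq:cotangent} and Corollary~\ref{cor:noetherian}(ii).

If the image of $a$ in $M/F$ is degenerate, then $a+f=a+b+f'$ with
$f,f'\in F$ and $b\notin F$. So
\[
 X^a\bigl(X^f-X^{b+f'}\bigr)=0.
\]
The second factor is a unit of $A$, and hence $X^a=0$ in $A$. Choose
$a_1,\ldots,a_r\in M$ whose images generate a submonoid of $M/F$
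containing all nondegenerate elements. In $A$, every nonzero $X^a$ is the
image of an element of $G$ times a monomial in the $X^{a_i}$. So $A$ is a
localization of a finitely generated $B$-algebra, and is Noetherian.
\end{proof}

\begin{lemma}[Noetherian faces are tame]\label{lem:converse}
Let $F$ be a face of $M$ and let $\fm$ be the kernel of its indicator
function. If $A=\CC[M]_\fm$ is Noetherian, then $F$ is tame.
\end{lemma}

\begin{proof}
Sending $X^a$ to $0$ for $a\notin F$ induces a surjection from $A$ onto
the localization of $\CC[F^{\gp}]$ at its augmentation ideal.
By~\eqref{eq:cotangent}, the group $F^{\gp}$ has finite rank.

Put $N=M/F$, and let $\fn$ be the maximal ideal of $\CC[N]$ spanned by the
$X^u$ with $u\ne0$. The ring $A'=\CC[N]_\fn$ is a quotient of $A$, so it
is Noetherian. For nondegenerate $u$, we claim that
\begin{equation}\label{eq:monomial}
 X^u\in(X^{v_1},\ldots,X^{v_r})A'
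 \quad\Longrightarrow\quad u\in v_i+N\text{ for some }i.
\end{equation}
Indeed, $(1+w)X^u$ lies in $(X^{v_1},\ldots,X^{v_r})\CC[N]$ for some
$w\in\fn$. As $u$ is nondegenerate, $X^u$ has coefficient $1$ in this
product.

Choose nonzero $v_1,\ldots,v_r\in N$ such that the $X^{v_i}$ generate
$\fn A'$. By~\eqref{eq:monomial}, each nonzero nondegenerate $u_0$ has the
form $v_i+u_1$. The element $u_1$ is again nondegenerate, so we may repeat
this step as long as the remainder is nonzero. If the process never
stops, the ascending chain of ideals $X^{u_j}A'$ stabilizes.
Then~\eqref{eq:monomial} gives, for some $j$ and $i$,
\[
 u_{j+1}\in u_j+N=u_{j+1}+v_i+N.
\]
This makes $u_{j+1}$ degenerate, a contradiction. Hence $u_0$ is a sum of
elements $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We have $\CC[M\times\ZZ]=\CC[M][x,x^{-1}]$. So (i) implies (ii) by
Lemma~\ref{lem:duality} and Corollary~\ref{cor:variable}, and (ii) implies
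(iii) by Lemma~\ref{lem:converse}. Condition (iii) implies spectral
synthesis on $M$, by Lemma~\ref{lem:tame} and
Corollary~\ref{cor:variety}. Finally, the faces of $M\times\ZZ$ are the
sets $F\times\ZZ$, with quotients $M/F$. Thus (iii) passes from $M$ to
$M\times\ZZ$, and gives (i).
\end{proof}

\section{Synthesis without finite generation}\label{sec:examples}

In this section, $M$ is a nonzero submonoid of $\QQ_{\ge0}^d$. Put
$R=\CC[M]$, let $\fm$ be the maximal ideal spanned by the $X^a$ with
$a\ne0$, and put $A=R_\fm$.

\begin{lemma}[Reduction to smaller primes]\label{lem:deep}
Suppose that $M$ satisfies~\eqref{eq:deep}. Then each ideal $X^cR$ with
$c\in M$ contains a power of $\fm$. If $\fp A$ is nearly finitely
generated for every prime $\fp\subsetneq\fm$ of $R$, then spectral
synthesis holds on $M$.
\end{lemma}

\begin{proof}
Write $|a|$ for the sum of the coordinates of $a$. In~\eqref{eq:deep},
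every $a\notin Z$ satisfies $2|a|\ge|c|$. Since $|c|$ can be arbitrarily
large, only finitely many elements of $M$ have $|a|\le L$, for any given
$L$. So the span $J_L$ of the $X^a$ with $|a|>L$ is an ideal of finite
codimension, and it contains a power of $\fm$. By~\eqref{eq:deep}, we have
$J_L^2\subseteq X^cR$ for large $L$.

This proves the first assertion, and shows that $\fm A$ is nearly finitely
generated. Replacing a nonzero $c$ by $nc$ gives (S) for $A$. Under the
hypothesis on smaller primes, $A$ also satisfies (F).

A prime containing some $X^c$ contains a power of $\fm$, so it equals
$\fm$. Hence every other maximal ideal has face $M$, which is tame. Apply
Lemma~\ref{lem:tame} and Corollary~\ref{cor:variety}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We may assume $M\ne\{0\}$. Any two nonzero elements of $M$ have a common
positive multiple. So for nonzero $c\in M$, the domain $R$ is integral
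over $\CC[X^c]$, and $\fm$ is the radical of $X^cR$. In particular, $R$
has dimension one, and $0$ is the only prime strictly inside $\fm$. By
Lemma~\ref{lem:deep}, condition~\eqref{eq:deep} implies spectral
synthesis.

Conversely, assume spectral synthesis and fix a nonzero $c\in M$. By (F),
a power of $\fm A$ lies in a finitely generated proper ideal of $A$. That
ideal is nilpotent modulo $X^cA$, so $\fm^nA\subseteq X^cA$ for some $n$.
By (S), there is a cofinite ideal $J$ of $A$ with $J^2\subseteq X^cA$. The
ideal $J_0=J\cap R$ has finite codimension in $R$. Since $X^cR$ is
$\fm$-primary, we have
\[
 J_0^2\subseteq X^cA\cap R=X^cR.
\]

Let $Z$ consist of those $a\in M$ that are not the least exponent of any
nonzero element of $J_0$. The $X^a$ with $a\in Z$ are linearly independent
modulo $J_0$, so $Z$ is finite. For $a,b\notin Z$, take elements of $J_0$
with least exponents $a$ and $b$. Their product has least exponent $a+b$
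and lies in $X^cR$. Hence $a+b-c\in M$.
\end{proof}

\begin{proposition}[A planar example]\label{prop:planar}
Spectral synthesis holds on the monoid
\[
 M=\{0\}\cup\{(i,j)\in\ZZ^2:i,j\ge1,\ j\le i^2,\ i\le j^2\}.
\]
\end{proposition}

\begin{proof}
The set $M$ is closed under addition. For fixed $c_1$, the quantity
$(i+i'-c_1)^2-i^2-(i')^2$ tends to infinity as $\min(i,i')\to\infty$.
Outside a suitable finite subset of $M$, both coordinates are as large as
we wish. It follows that $M$ satisfies~\eqref{eq:deep}.

Let $\fp\subsetneq\fm$ be a nonzero prime. By Lemma~\ref{lem:deep}, it
contains no monomial. Inverting $X^{(1,1)}$ turns $R$ into $\CC[\ZZ^2]$,
so $\fp$ is the contraction of a nonzero prime of $\CC[\ZZ^2]$. That prime
is not maximal, because $\fp$ is not. It is therefore principal, say with
generator $f$. We bound the support of any $h\in\CC[\ZZ^2]$ with
$fh\in\fp$.

Among the exponents of $f$ with least first coordinate, let $v$ be the one
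with greatest second coordinate. Write $f=\alpha X^v(1-g)$ with
$\alpha\in\CC^\times$. For some integer $L\ge1$, the support of $g$ lies
in $S\setminus\{0\}$, where
\[
 S=\{(p,q)\in\ZZ^2:p\ge0,\ q\le Lp\}.
\]
Put $h'=\alpha X^vh$, so that $h'=fh+gh'$. Each exponent of $h'$ is either
an exponent of $fh$, or an exponent of $h'$ plus an element of
$S\setminus\{0\}$. The function $(L+1)p-q$ is positive on
$S\setminus\{0\}$, and $h'$ has finite support. Iteration therefore gives
\[
 \supp h'\subseteq\supp(fh)+S\subseteq(M\setminus\{0\})+S.
\]
Thus each $(i,j)\in\supp h'$ has $i\ge1$ and $j\le(i+L)^2$.

The same argument applies with the coordinates exchanged. So there is an
integer $C\ge1$, depending only on $f$, such that each $(i,j)\in\supp h$
satisfies
\[
 i+C\ge1,\qquad j+C\ge1,\qquad j\le(i+C)^2+C,\qquad i\le(j+C)^2+C.
\]
These inequalities imply $X^wh\in R$ for $w=(3C,3C)$. Choose $c\in M$ with
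$f_0=X^{c-w}f\in R$. Then $f_0\in\fp$ and $X^cfh=f_0\cdot X^wh$. Hence
$X^c\fp\subseteq f_0R\subseteq\fp$. As $X^cR$ contains a power of $\fm$,
the ideal $\fp A$ is nearly finitely generated. Lemma~\ref{lem:deep} now
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For $i\ge0$, put $L_i=\{q\in2^{-i}\ZZ:q\ge i\}$. Their union
$M\subseteq\QQ$ is a monoid with finitely many elements in each bounded
interval. Let $c\in L_l$, and let $a\in L_i$ and $b\in L_j$ exceed $c+l$,
with $i\le j$. Then $a+b-c\ge j+l$, so $a+b-c\in L_{\max(j,l)}$. By
Theorem~\ref{thm:rational}, spectral synthesis holds on $M$.

This monoid has unbounded denominators, and the monoid in
Proposition~\ref{prop:planar} has unbounded slopes $j/i$. So neither is
finitely generated. Neither has degenerate elements, so in both cases the
face $\{0\}$ is not tame. By Theorem~\ref{thm:stable}, spectral synthesis
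fails on $M\times\ZZ$.

In both cases $A$ is a local domain with $\dia$ and residue field $\CC$.
It is not Noetherian, by Lemma~\ref{lem:converse}. A local $\CC$-algebra
is spanned by its units, so $A$ is a quotient of the group algebra
$\CC[A^\times]$. Hence $A\cong R_V$ for a variety $V$ on the discrete
group $A^\times$. Spectral synthesis holds on $V$ by
Lemma~\ref{lem:duality}.
\end{proof}

\begin{remark}[Uniformity]\label{rem:uniformity}
Suppose that spectral synthesis holds on $V$. Fix a maximal ideal of $R_V$
and an integer $n$, and take $J$ as in (S) for the corresponding local
ring $A$. Let $f\in V$ be killed by the $n$th power of this ideal; on a
group, these are the generalized exponential monomials of degree less
than $n$ for the given exponential. Both $Af/Jf$ and $Jf$ have dimension
at most $\dim A/J$. So the translates of $f$ span a space of dimension at
most $2\dim A/J$. The bound does not depend on $f$, even when such
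functions form an infinite-dimensional space.
\end{remark}

\end{document}
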